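\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cM{\mathcal M}
\def\cL{\mathcal L}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm{mod}}\ #1)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\begin{document}
\title[Three Piatetski-Shapiro primes]{A simple proof of Vinogradov's theorem with Piatetski-Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Piatetski-Shapiro prime, ternary Goldbach problem, Pollard's theorem, large sieve}
\subjclass[2020]{Primary 11P32; Secondary 11L20, 11N36}

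\begin{abstract}
Sun, Du and Pan showed that all large odd integers are sums of three primes of the shapes $\lfloor n_i^{c_i}\rfloor$, whenever $1<c_1,c_2,c_3<41/35$. We give a simpler proof in the same range. The transference principle is deduced from Pollard's theorem, the restriction estimate is deduced from the large sieve, and each of the two sieve weights is given by a one-line formula. No arithmetic regularity lemma, Buchstab iteration or numerical integration is needed.
\end{abstract}
\maketitle

\section{Introduction}

In 1937 Vinogradov proved that all large odd integers are sums of three primes. One way to test the methods behind this theorem is to draw the primes from a set whose counting function is smaller by a power. The classical example is
$$
\N^c=\{\lfloor n^c\rfloor:\ n\in\N\}\qquad(1<c<2).
$$

Piatetski-Shapiro \cite{PS53} counted the primes in $\N^c$ asymptotically for $c<12/11$, and these primes now bear his name. The asymptotic formula has since reached $c<1.1612\ldots$ in work of Guo, Guo and Lu \cite{GGL25}. A lower bound of the right order is known for $c<243/205\approx1.185$, by Rivat and Wu \cite{RW01}.

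Balog and Friedlander \cite{BF92} were the first to combine the two theorems. They solved the ternary Goldbach problem in Piatetski-Shapiro primes for $c<21/20$, and Jia \cite{Ji95} extended this to $c<16/15$. A much wider range was obtained by Sun, Du and Pan \cite{SDP}, whose main theorem we prove again here.

\begin{theorem}\label{main}
Fix $c_1,c_2,c_3\in(1,41/35)$. If $n_0$ is odd and large enough, then the equation
$$
n_0=p_1+p_2+p_3
$$
has a solution in primes $p_i\in\N^{c_i}$. Indeed, the number of solutions is $\gg n_0^{1/c_1+1/c_2+1/c_3-1}(\log n_0)^{-3}$.
\end{theorem}

The endpoint $41/35\approx1.171$ lies beyond the range in which the primes of $\N^c$ can be counted asymptotically. For the ternary problem an asymptotic formula is known when $c_i<569/498\approx1.143$, by Lu, Guo and Guo \cite{LGG25}, and Shao and Sun \cite{SS26} treat more general linear systems for $c$ close to $1$. As far as we know, \cite{SDP} contains the only earlier proof for the whole range.

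We keep the plan of \cite{SDP}, which goes back to Green \cite{G05} and to Matom\"aki, Maynard and Shao \cite{MMS17}. One finds a Fourier uniform majorant of the Piatetski-Shapiro primes, and shows that the primes carry more than a third of its mass on each long progression. The three main steps of this plan are replaced by shorter arguments.

\begin{enumerate}[(a)]
\item \emph{Transference.} The principle quoted in \cite{SDP} is derived in \cite{MMS17} from a theorem of Eberhard, Green and Manners \cite{EGM14}, which rests on the arithmetic regularity lemma. We prove the version that we need directly. For any prime $p$, some bounded multiple $dp$ is an almost period of the functions involved. A progression of step $d$ and length $p$ therefore behaves like $\Z/p\Z$, where Pollard's form of the Cauchy--Davenport theorem applies.

\item \emph{Restriction.} In \cite{SDP} Bourgain's method \cite{B89} is run twice, the second time with major arc estimates for the majorant and a lemma on truncated divisor functions. We use the large sieve once instead, with no division into arcs.

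\item \emph{Sieves.} In \cite{SDP} the minorant and the majorant come from repeated Buchstab decompositions, and six integrals of dimension up to four are bounded numerically. Our minorant is built on the sum of $\mu(m)$ over the divisors $m<\sqrt n$ of $n$, which vanishes by symmetry when $\mu(n)=1$. Our majorant is a Bonferroni inequality. The four constants that arise are each bounded by hand in a line.
\end{enumerate}
We also detect $\N^c$ with a smooth weight, a standard device that removes all work with the sawtooth function.

Several ingredients are adapted from elsewhere. Li and Pan \cite{LP10} used Pollard's theorem within Green's transference argument to prove a density version of Vinogradov's theorem; what is added in (a) is the reduction by the almost period $dp$. The inequality \eqref{ramare} behind (b) is an analogue for $\N^c$ of one that Ramar\'e \cite{Ra21} proved for the primes with an enveloping sieve. Writing a minorant as a divisor sum on sifted integers is in the spirit of Ford and Maynard \cite{FM24}, and our majorant is a variant of the one in \cite{SDP}. The type I and II ranges are known from \cite{HB83,BF92,K99} and are among those used in \cite{SDP}.

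\begin{Rem}
No result of \cite{SDP} or \cite{MMS17} is assumed, nor is any result about $\N^c$. Besides textbook material we quote Pollard's theorem and two general results on monomials, due to Fouvry and Iwaniec and to Robert and Sargos. They are stated as Lemmas \ref{pollard} and \ref{monomial}.
\end{Rem}

\section{Notation}

The following conventions are in force throughout.
\begin{itemize}
\item $c\in(1,41/35)$ is fixed and $\gamma=1/c$, so that $1-\gamma<6/41$;
\item $X$ is large and $Y=(2X)^{1/41}$;
\item $n\sim N$ stands for $N<n\le2N$, and $\1_N$ is the indicator function of these integers;
\item $p$ is always a prime, and $\rho$ is the indicator function of the primes;
\item $\mu(n)$, $\phi(n)$, $d(n)$ are the M\"obius, Euler and divisor functions;
\item $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$;
\item $\Theta_N=\{a/(3N):\ 0\le a<3N\}\subset\T$;
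\item $\E$ is the average over a finite set.
\end{itemize}
For finitely supported functions on $\Z$ we put $\widehat f(\theta)=\sum_nf(n)e(n\theta)$ and $f*g(n)=\sum_mf(m)g(n-m)$. A function defined on an interval is extended by zero. Implied constants may depend on quantities described as fixed, and $o(1)$ refers to $X\to\infty$.

\section{Outline}

We first state three results and deduce Theorem \ref{main} from them. The first is a form of \cite[Proposition 3.1]{MMS17}.

\begin{proposition}[Transference principle]\label{Tran}
Given $\epsilon\in(0,1/10)$ and $C\ge1$, there is $\eta\in(0,1)$ such that the following holds for all large $N$. Let $f_1,f_2,f_3\geq0$ be supported on $(N,2N]$, and suppose that for each $i$:
\begin{enumerate}[(i)]
\item $\E_{n\in P}f_i(n)\ge1/3+\epsilon$ for all progressions $P\subset(N,2N]$ with $|P|\ge\eta N$;
\item $f_i\le\nu_i$ for some $\nu_i$ with $\|\widehat\nu_i-\widehat{\1}_N\|_\infty\le\eta N$;
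\item $\sum_{\theta\in\Theta_N}|\widehat f_i(\theta)|^{2.9}\le CN^{2.9}$.
\end{enumerate}
Then $f_1*f_2*f_3(n)\gg\epsilon^5N^2$ for $4N\le n\le5N$.
\end{proposition}

Fix a smooth function $\psi\ge0$ with support in $[0,1]$ and integral $1$. Put $H=4X^{1-\gamma}$ and
$$
\tau(n)=\tau_c(n)=H\sum_{k\in\Z}\psi\big(H(k-n^\gamma)\big)\qquad(n\sim X).
$$
Then $0\le\tau\ll X^{1-\gamma}$. If $\tau(n)>0$, some integer $k$ satisfies $n^\gamma\le k\le n^\gamma+1/H<(n+1)^\gamma$, and so $n=\lfloor k^c\rfloor$. Thus $\tau$ is supported on $\N^c$.

In the next two theorems $w\ge2$ is a fixed integer, and
$$
W=\prod_{p\le w}p,\qquad X=WN,\qquad 0\le b<W,\qquad (b,W)=1,\qquad \cL=\frac{\phi(W)}W\log X.
$$
Note that $n\sim N$ if and only if $Wn-b\sim X$. By orthogonality, any function $v$ on $(X,2X]$ satisfies
\begin{equation}\label{Wtrick}
\sum_{n\sim N}v(Wn-b)e(n\theta)=\frac1W\sum_{k=1}^We(b\xi_k)\,\widehat v(\xi_k),\qquad \xi_k=\frac{\theta+k}W.
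\end{equation}

\begin{theorem}\label{restr}
There is an absolute constant $C\geq1$ with the following property. Let $N$ be large in terms of $c$ and $w$. If $0\le f(n)\le\cL\,\tau(Wn-b)\rho(Wn-b)$ for all $n$, and $\sum_nf(n)\le2N$, then
$$
\sum_{\theta\in\Theta_N}|\widehat f(\theta)|^{2.9}\le CN^{2.9}.
$$
\end{theorem}

\begin{theorem}\label{sieves}
There are absolute constants $\alpha^->0.72$ and $\alpha^+\in[1,2.11)$, and a function $\rho^+\ge\rho$ on $(X,2X]$, with the following properties.
\begin{enumerate}[(i)]
\item Fix $q$. If $P\subset(X,2X]$ is a progression of step $q$, with $\gg X$ terms, all coprime to $q$, then
$$
\E_{n\in P}\,\tau(n)\rho(n)\ge(\alpha^-+o(1))\frac q{\phi(q)\log X}.
$$
\item The function $\nu(n)=(\cL/\alpha^+)\,\tau(Wn-b)\rho^+(Wn-b)$ satisfies
$$
\|\widehat\nu-\widehat{\1}_N\|_\infty\le(1/w+o(1))N.
$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
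Take $C$ from Theorem \ref{restr}, then $\eta$ from Proposition \ref{Tran} with $\epsilon=1/150$, and then $w=\lceil2/\eta\rceil$. Since $n_0$ is odd, the Chinese remainder theorem gives $b_1,b_2,b_3\in[0,W)$, coprime to $W$, for which $n_1=(n_0+b_1+b_2+b_3)/W$ is an integer. Put $N=\lfloor n_1/4\rfloor$, $X=WN$ and
$$
f_i(n)=(\cL/\alpha^+)\,\tau_{c_i}(Wn-b_i)\rho(Wn-b_i).
$$

We check the hypotheses of Proposition \ref{Tran}. A progression $P$ as in (i) has step $d\le w$. Every prime factor of $d$ then divides $W$, so Theorem \ref{sieves} (i) applies to $WP-b_i$ with $q=Wd$, and $q/\phi(q)=W/\phi(W)$. Hence
$$
\E_{n\in P}f_i(n)\ge\frac{\alpha^-}{\alpha^+}+o(1)>\frac{0.72}{2.11}>0.34=\frac13+\epsilon .
$$
Hypothesis (ii) follows from Theorem \ref{sieves} (ii). It implies $\sum_nf_i(n)\le2N$, and so Theorem \ref{restr} gives (iii).

We conclude that $f_1*f_2*f_3(n_1)\gg N^2$. Each nonzero term of this convolution comes from a different solution of $n_0=p_1+p_2+p_3$ with $p_i\in\N^{c_i}$, and is $\ll X^{3-1/c_1-1/c_2-1/c_3}\log^3X$. As $N\asymp X\asymp n_0$, the theorem follows.
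\end{proof}

Section \ref{SecTran} proves Proposition \ref{Tran}. Section \ref{SecType} contains the exponential sum estimates for $\tau$, and Section \ref{SecRes} proves Theorem \ref{restr}. Part (i) of Theorem \ref{sieves} is proved in Section \ref{SecLow}, and part (ii) in Sections \ref{SecUp} and \ref{SecFourier}.

\section{Transference principle}\label{SecTran}

\begin{lemma}[Pollard \cite{Po74}]\label{pollard}
Let $A_1,A_2\subset\Z/p\Z$, and let $r(x)$ count the pairs in $A_1\times A_2$ with sum $x$. For each positive integer $t\le\min(|A_1|,|A_2|)$,
$$
\sum_x\min(t,r(x))\ge t\min(p,|A_1|+|A_2|-t).
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Tran}]
Let $\kappa\le1/20$ be the reciprocal of an integer, to be chosen in terms of $\epsilon$ and $C$. Put
\begin{align*}
\Gamma&=\{\theta\in\Theta_N:\ |\widehat f_1(\theta)|\ge\kappa N\},\\
B&=\{y\in\Z:\ |y|\le\kappa N,\ \|y\theta\|\le\kappa\text{ for all }\theta\in\Gamma\}.
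\end{align*}
By (iii), $|\Gamma|\le C\kappa^{-3}$. Set $D=\kappa^{-\lfloor C\kappa^{-3}\rfloor}$ and $\eta=\epsilon\kappa/(4D)$, and take any prime $p\in[\eta N,2\eta N]$. Cut $\T^\Gamma$ into at most $D$ cubes of side $\kappa$. The pigeonhole principle, applied to the integers in $[0,\kappa N]$ and then to $0,p,\dots,Dp$, shows that
$$
|B|\ge\kappa N/D\qquad\text{and}\qquad dp\in B\ \text{ for some }1\le d\le D.
$$

The function $T=f_1*f_2*f_3$ is supported on $(3N,6N]$. Let $y$ be a sum of at most eight elements of $B$, so that $n+y$ also lies in this interval. Fourier inversion modulo $3N$ gives
\begin{equation}\label{period}
|T(n+y)-T(n)|\le\frac1{3N}\sum_{\theta\in\Theta_N}|\widehat f_1\widehat f_2\widehat f_3(\theta)|\,|e(y\theta)-1|\ll_C\kappa^{0.1}N^2.
\end{equation}
Here we used $e(y\theta)-1\ll\kappa$ on $\Gamma$ and $|\widehat f_1|\le(\kappa N)^{0.1}|\widehat f_1|^{0.9}$ off $\Gamma$, followed by H\"older's inequality and (iii).

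Now let $g_i(x)=\E_{y,y'\in B}f_i(x+y-y')$. Bounding $f_i$ by $\1_N+(\nu_i-\1_N)$ and using (ii), we get
$$
g_i(x)\le1+\eta N\int_\T|\E_{y\in B}e(y\theta)|^2\,d\theta=1+\frac{\eta N}{|B|}\le1+\frac\epsilon4 .
$$
There are $\gg N^2$ triples of integers $x_i\in[1.2N,1.8N]$ with $x_1+x_2+x_3=n$. For such a triple, define subsets of $\Z/p\Z$ by
$$
A_i=\{0\le j<p:\ g_i(x_i+jd)\ge\epsilon/4\}.
$$
By (i) we have $\E_{0\le j<p}\,g_i(x_i+jd)\ge1/3+\epsilon$, while $g_i(x_i+jd)\le\epsilon/4+\1_{A_i}(j)$. Hence $|A_i|\ge(1/3+3\epsilon/4)p$. Lemma \ref{pollard} with $t=\lceil\epsilon p\rceil$ gives
$$
\sum_{x\in-A_3}r(x)\ge t\min(p,|A_1|+|A_2|-t)-t(p-|A_3|)\ge\epsilon^2p^2,
$$
and therefore
$$
\sum_{\substack{0\le j_1,j_2,j_3<p\\ p\mid j_1+j_2+j_3}}\ \prod_{i=1}^3g_i(x_i+j_id)\gg\epsilon^5p^2.
$$

Sum this over the triples $(x_1,x_2,x_3)$. Each of the $p^2$ triples $(j_1,j_2,j_3)$ has sum $kp$ with $k\in\{0,1,2\}$, and contributes at most $g_1*g_2*g_3(n+kdp)$. So for one of these $k$,
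$$
g_1*g_2*g_3(n+kdp)\gg\epsilon^5N^2,
$$
with an absolute implied constant. Since $dp\in B=-B$, the left side is an average of values $T(n+y)$ covered by \eqref{period}. Taking $\kappa$ small enough gives $T(n)\gg\epsilon^5N^2$.
\end{proof}

\section{Type I and II information}\label{SecType}

We begin with van der Corput's second derivative test and $B$-process, and with the two results on monomials.

\begin{lemma}\label{vdC}
Let $L\geq1$ and $F>0$. Let $f$ be real and smooth on an interval $I\subset[L,2L]$, with $|f''|\asymp FL^{-2}$.
\begin{enumerate}[(i)]
\item We have $\sum_{l\in I}e(f(l))\ll F^{1/2}+LF^{-1/2}$.
\item Suppose also that $f''<0$ and $f^{(j)}\ll FL^{-j}$ for $j=3,4$, and define $x_u$ by $f'(x_u)=u$. Then
$$
\sum_{l\in I}e(f(l))=\sum_{u\in f'(I)\cap\Z}\frac{e(f(x_u)-ux_u-1/8)}{|f''(x_u)|^{1/2}}+O\big(\log(2+F/L)+LF^{-1/2}\big).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
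These are Theorem 2.2 and Lemma 3.6 of \cite{GK91}.
\end{proof}

\begin{lemma}\label{monomial}
Let $J,M,K$ be positive integers.
\begin{enumerate}[(i)]
\item For $\Delta>0$, the number of $h,h'\sim J$ and $m,m'\sim M$ such that $|h/h'-(m'/m)^\gamma|\le\Delta$ is $\ll JM\log(2JM)+\Delta J^2M^2$.
\item Fix $\varepsilon>0$ and nonzero reals $\lambda_1,\lambda_2,\lambda_3$ with $\lambda_3\ne1$. If $F>1$ and $|a_{h,m}|,|b_k|\le1$, then
\begin{multline*}
\sum_{h\sim J}\sum_{m\sim M}\sum_{k\sim K}a_{h,m}b_k\,e\Big(F\frac{h^{\lambda_1}m^{\lambda_2}k^{\lambda_3}}{J^{\lambda_1}M^{\lambda_2}K^{\lambda_3}}\Big)\\
\ll(JMK)^{1+\varepsilon}\Big(\Big(\frac F{JMK^2}\Big)^{1/4}+\frac1{(JM)^{1/4}}+\frac1{K^{1/2}}+\frac1{F^{1/2}}\Big).
\end{multline*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Lemma 1]{FI89} and part (ii) is \cite[Theorem 1]{RS06}.
\end{proof}

Both parts extend to $J=1/2$, on replacing $h=1$ by $h=2$. We shall also \emph{separate variables} by means of the identity
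\begin{equation}\label{separate}
\1_{A<B}=\int_\T e(B\xi)e(-A\xi)\sum_{1\le j\le3X}e(-j\xi)\,d\xi\qquad(A,B\in\Z\cap[0,3X]).
\end{equation}
The sum over $j$ has $L_1$ norm $O(\log X)$. So in a bilinear sum, an inequality between an integer depending on one group of variables and a quantity depending on the other can be removed at the cost of a factor $O(\log X)$.

The information required by the two sieves is as follows.

\begin{Def}
Put
$$
D^+=Y^{12},\quad \Omega^+=[Y^6,Y^{11}],\qquad D^-=Y^{18},\quad \Omega^-=\Omega^+\cup[Y^{18},Y^{23}].
$$
A function $v$ on $(X,2X]$ satisfies \emph{condition} $(H^\pm)$ if the type I and type II sums
$$
\sum_{m\le D^\pm}d(m)^3\max_{I}\Big|\sum_{l\in I}v(ml)\Big|\qquad\text{and}\qquad\sum_{m\in\Omega^\pm}\sum_la_mb_l\,v(ml)
$$
are $O(X/\log^4X)$. Here $I$ runs over intervals, and the coefficients are arbitrary subject to $|a_n|,|b_n|\le d(n)^3$.
\end{Def}

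\begin{lemma}\label{type}
Let $v(n)=(\tau(n)-1)e(n\theta)\1_I(n)$, where $I\subset(X,2X]$ is an interval. The following hold uniformly in $I$ and $\theta$.
\begin{enumerate}[(i)]
\item $\sum_lv(ml)\ll Y^{26.5}$ for each $m\le Y^{12}$.
\item $v$ satisfies $(H^+)$.
\item If $\theta$ is rational with a fixed denominator $q$, then $v$ satisfies $(H^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ sufficiently small in terms of $c$. Expanding in a Fourier series, we have $\tau(n)=\sum_h\beta_he(hn^\gamma)$ with $\beta_h=\int\psi(x)e(hx/H)\,dx$. Here $\beta_0=1$ and $|\beta_h|\le1$, and the terms with $|h|>X^{1-\gamma+\delta}$ contribute $O(X^{-2})$ because $\psi$ is smooth. By conjugation it suffices to treat $h>0$. We split into blocks $h\sim J$, $m\sim M$, with $J$ and $M$ powers of $2$, and write $F=JX^\gamma$ and $L=X/M$. Then
\begin{equation}\label{sizes}
J\le Y^6X^{-20\delta},\qquad Y^{35}\le F\le X^{1+\delta}.
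\end{equation}
By the divisor bound, for (ii) and (iii) it is enough to show that each block contributes $O(X^{1-\delta})$ when the coefficients are bounded by $1$.

\smallskip
\emph{Type I, $m\le Y^{12}$.} For fixed $m$, Lemma \ref{vdC} (i) bounds the sum over $h\sim J$ and $l$ by
$$
J(F^{1/2}+XF^{-1/2})\ll J^{1/2}X^{1-\gamma/2+\delta}\ll Y^{26.5}X^{-\delta}.
$$
This proves (i), and hence the type I bound in (ii), since $12+26.5<41$.

\smallskip
\emph{Type II, $Y^6\ll M\ll Y^{11}$.} We follow Heath-Brown \cite{HB83} and Balog and Friedlander \cite{BF92}. The sum to be estimated is
$$
S=\sum_{h\sim J}\sum_{m\sim M}\ \sum_{l:\,ml\in I}\beta_ha_mb_l\,e(\theta ml+hm^\gamma l^\gamma).
$$
Cut $(0,4JM^\gamma]$ into $V=\lceil M/Y^6\rceil$ equal intervals, and sort the pairs $(h,m)$ according to which interval contains $hm^\gamma$. The Cauchy--Schwarz inequality, applied to $l$ and the interval, gives
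$$
|S|^2\ll VL\sum_{h,m,h',m'}\Big|\sum_{l:\,ml,m'l\in I}e\big(\theta(m-m')l+(hm^\gamma-h'm'^\gamma)l^\gamma\big)\Big|,
$$
where only quadruples with $G:=|hm^\gamma-h'm'^\gamma|L^\gamma\le4F/V$ occur. The inner sum is $\ll\min(L,G^{1/2}+LG^{-1/2})$ by Lemma \ref{vdC} (i). By Lemma \ref{monomial} (i), there are $\ll JM\log X+J^2M^2G_0/F$ quadruples with $G\le G_0$. Summing over dyadic $G_0$ with $1\le G_0\ll F/V$, we obtain
$$
|S|^2\ll X^2\log^2X\,\Big(\frac{VJ}M+\frac{J^2}L\Big(\frac FV\Big)^{1/2}+J^2\Big(\frac VF\Big)^{1/2}\Big).
$$
Now $V\asymp M/Y^6\ll Y^5$, $F/V\le X^\delta LY^6$ and $L\gg Y^{30}$. So the bracket is
$$
\ll JY^{-6}+X^\delta J^2Y^{-12}+J^2Y^{-15}\ll X^{-20\delta},
$$
and (ii) follows.

\smallskip
For (iii), two more ranges have to be covered.

\emph{Type II, $Y^{18}\ll M\ll Y^{23}$.} In $S$, split $m$ and $l$ into classes modulo $q$, so that $e(\theta ml)$ is constant, and remove the condition $ml\in I$ by \eqref{separate}. Since $M,L\gg Y^{18}$, Lemma \ref{monomial} (ii) with $K\asymp L$ and \eqref{sizes} give
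$$
S\ll X^{1+2\delta}\big((J^3/L)^{1/4}+(J^3/M)^{1/4}+JL^{-1/2}+JF^{-1/2}\big)\ll X^{1-\delta}.
$$

\emph{Type I, $Y^{12}\ll M\ll Y^{18}$.} After splitting $m$ modulo $q$, we have to bound
$$
\sum_{h\sim J}\sum_{m\sim M}a_{h,m}\sum_{l\in I_m}e(f(l)),\qquad f(x)=\frac{ax}q+hm^\gamma x^\gamma,
$$
where $|a_{h,m}|\le1$, $a$ is an integer, and $I_m\subset[X/m,2X/m]$ is an interval. Apply Lemma \ref{vdC} (ii); the error terms total $O(Y^{30})$. Put $k=qu-a$. Then $k\asymp K:=F/L\gg Y^6$ and
$$
x_u=\Big(\frac{\gamma qhm^\gamma}k\Big)^{\frac1{1-\gamma}},\qquad
f(x_u)-ux_u=(1-\gamma)(\gamma q)^{\frac\gamma{1-\gamma}}\Big(\frac{hm^\gamma}{k^\gamma}\Big)^{\frac1{1-\gamma}}.
$$
Thus the new phase is a monomial in $h,m,k$ of size $\asymp F$, and $|f''(x_u)|^{-1/2}$ is a monomial of size $\asymp LF^{-1/2}$. We absorb the condition $k\equiv-a\pmod q$ into $b_k$, and use \eqref{separate} to make the range of $k$ independent of $h$ and $m$. Lemma \ref{monomial} (ii) now bounds the sum by
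$$
X^\delta\big((J^3MX^2F)^{1/4}+(JM)^{3/4}F^{1/2}+J(MX)^{1/2}+JM\big).
$$
By \eqref{sizes} this is $\ll X^{2\delta}(Y^{39.75}+Y^{38.5}+Y^{35.5}+Y^{24})\ll X^{1-\delta}$.
\end{proof}

\section{Restriction estimates}\label{SecRes}

Only part (i) of Lemma \ref{type} is needed here, together with three standard facts from the theory of the large sieve.

\begin{lemma}\label{LS}
\begin{enumerate}[(i)]
\item If the points $\xi_j\in\T$ are $\Delta$-spaced, then
$$
\sum_{n\sim N}\Big|\sum_ja_je(n\xi_j)\Big|^2\le(N+\Delta^{-1})\sum_j|a_j|^2.
$$
\item If $f$ vanishes on a residue class modulo each prime dividing $q$, then for all $\theta$,
$$
\sum_{\substack{a\bmod q\\(a,q)=1}}|\widehat f(\theta+a/q)|^2\ge\frac{\mu^2(q)}{\phi(q)}|\widehat f(\theta)|^2.
$$
\item For $z\ge1$ and $k\in\N$, we have $\sum_{q\le z,\,(q,k)=1}\mu^2(q)/\phi(q)\ge(\phi(k)/k)\log z$.
\end{enumerate}
\end{lemma}
\begin{proof}
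Part (i) is the dual large sieve inequality, and (ii) is Montgomery's inequality applied to $f(n)e(n\theta)$; see \cite[Chapter 7]{IK04}. For (iii) see \cite[Chapter 3]{HR74}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restr}]
Write $\tau_0(n)=\tau(Wn-b)$. Since $26.5/41<0.65$, Lemma \ref{type} (i) with $m=1$ and \eqref{Wtrick} give $\|\widehat\tau_0-\widehat{\1}_N\|_\infty\le N^{0.65}$ for large $N$. We may also assume that $f\le N^{6/41}$ and $X\le N^2$. From now on the implied constants are absolute.

Take at most $N^{0.35}$ points $\xi_j$ that are $1/(3N)$-spaced, and put
$$
G(n)=\sum_j\overline{\widehat f(\xi_j)}\,e(n\xi_j),\qquad S=\sum_j|\widehat f(\xi_j)|^2=\sum_nf(n)G(n).
$$
Expanding the square, replacing $\widehat\tau_0$ by $\widehat{\1}_N$ and applying Lemma \ref{LS} (i), we find that
$$
\sum_n\tau_0(n)|G(n)|^2\le4NS+N^{0.65}N^{0.35}S=5NS.
$$
By Cauchy--Schwarz, $S^2\le(\sum f)(\sum f|G|^2)\le2N\cdot5\cL NS$. That is,
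\begin{equation}\label{sparseLS}
\sum_j|\widehat f(\xi_j)|^2\le10\cL N^2.
\end{equation}

We remove the factor $\cL$ by shifting each frequency by many fractions. List $\Theta_N$ as $\theta_1,\theta_2,\dots$ in decreasing order of $|\widehat f|$. Let $1\leq R\le N^{1/3}$ and $z=N^{1/200}$. For $r<s\le R$, at most one fraction in $\T$ with denominator at most $z^2$ lies at distance less than $1/(3N)$ from $\theta_r-\theta_s$. If there is one, it is not $0$, and we select a prime factor of its reduced denominator. Let $D$ be the product of the selected primes. There are at most $R^2$ of them, so $\phi(D)/D\gg1/\log2R$ by Mertens' theorem.

By the choice of $D$, the points
$$
\theta_r+a/q\qquad\big(r\le R,\ \ 1\le a\le q\le z,\ \ (a,q)=(q,DW)=1\big)
$$
are $1/(3N)$-spaced, and there are at most $Rz^2\le N^{0.35}$ of them. For each prime $p\le z$ not dividing $W$, the function $f$ vanishes when $Wn\equiv b\pmod p$. So Lemma \ref{LS} (ii), (iii) and \eqref{sparseLS} give
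\begin{equation}\label{ramare}
\sum_{r\le R}|\widehat f(\theta_r)|^2\le\frac{DW}{\phi(DW)\log z}\cdot10\cL N^2\ll N^2\log2R.
\end{equation}

Hence $|\widehat f(\theta_r)|\ll N(r^{-1}\log2r)^{1/2}$ for $r\le N^{1/3}$, and these $r$ contribute $O(N^{2.9})$ to $\sum_r|\widehat f(\theta_r)|^{2.9}$. For the other $r$ we have $|\widehat f(\theta_r)|\ll N^{5/6}\log N$. By Parseval's identity, $\sum_r|\widehat f(\theta_r)|^2=3N\sum_nf(n)^2\ll N^{2+6/41}$. So they contribute $\ll N^{3/4+2+6/41}\log N\ll N^{2.9}$, because $6/41<0.15$.
\end{proof}

\section{Lower bound sieve}\label{SecLow}

Let $s^\pm$ be the indicator function of the integers with no prime factor in $[2,Y^5]\cup\Omega^\pm$. It is completely multiplicative, and $s^-\le s^+$. The primes in $(Y^5,Y^6)$ are not sifted out; we call them \emph{gap primes}. From now on the letter $g$ denotes a gap prime, and $j(n)$ is the number of gap primes dividing $n$.

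The first three lemmas serve both sieves. We start with a form of the Vinogradov--Harman argument \cite[Theorem 3.1]{Ha07}.

\begin{lemma}\label{sievelemma}
Put $U^+=Y^6$ and $U^-=Y^{18}$. If $v$ satisfies $(H^\pm)$ and $|a_m|,|b_r|\le1$, then
$$
\sum_{r\le D^\pm/U^\pm}\ \sum_{m\le U^\pm Y^5}\ \sum_lb_ra_m\,s^\pm(l)\,v(rml)\ll\frac X{\log^2X}.
$$
The same bound holds under the extra condition $l>m$.
\end{lemma}

\begin{proof}
We omit the sign, and note that $[U,UY^5]\subset\Omega$. Write $s(l)=\sum_{l=dk}\mu(d)$, where $d=p_1\cdots p_t$ with $p_1>\dots>p_t$ in $[2,Y^5]\cup\Omega$. There are three kinds of terms.
\begin{itemize}
\item If $d$ has a prime factor above $Y^5$, then $p_1\in\Omega$. We take $p_1$ as the first variable of a type II sum.
\item If not, and $md<U$, then $rmd\le D$ and we have a type I sum over $k$.
\item Otherwise, let $i\ge0$ be least with $mp_1\cdots p_i\ge U$. This product lies in $[U,UY^5]$, and we take it as the first variable of a type II sum.
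\end{itemize}
In both type II sums the second variable is the product of the remaining factors. The two groups of factors are linked only by the ordering of the primes at the point where $d$ is cut, and possibly by $dk>m$. Removing these two inequalities by \eqref{separate} costs $O(\log^2X)$. Each coefficient is then at most the number of ways to write its index as a product of four factors, hence at most $d(\cdot)^3$. So $(H^\pm)$ applies.
\end{proof}

Integers that are not squarefree can be neglected. If $s^+(n)=1$ and $p^2\mid n$, then either $p$ is a gap prime or $p>Y^{11}$. Using Lemma \ref{type} (i) with $m=p^2$ in the first case and $\tau\ll Y^6$ in the second, we get
\begin{equation}\label{sqfree}
\sum_{\substack{n\sim X\\ \mu(n)=0}}s^+(n)(\tau(n)+1)\ll\sum_g\Big(\frac X{g^2}+Y^{26.5}\Big)+Y^6\sum_{p>Y^{11}}\frac X{p^2}\ll\frac X{Y^5}.
\end{equation}

Call a function $\lambda$ on $(X,2X]$ \emph{regular} if it is supported on products $n=p_1\cdots p_k$ with $Y^5<p_1<\dots<p_k$ (so $k\le8$), and on these has the form
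$$
\lambda(n)=\Lambda_k(t_1,\dots,t_k),\qquad t_i=\log p_i/\log Y.
$$
Here $\Lambda_k$ must be bounded, independent of $X$, and locally constant outside finitely many hyperplanes, none of which is $t_1+\dots+t_k=41$. Its \emph{density} is
$$
\alpha(\lambda)=\Lambda_1(41)+41\sum_{k=2}^8\ \int_{\substack{5<t_1<\dots<t_k\\ t_1+\dots+t_k=41}}\Lambda_k(t_1,\dots,t_k)\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k}.
$$
In particular $\alpha(\rho)=1$.

\begin{lemma}\label{density}
Fix $A>0$ and a regular $\lambda$. Uniformly for $q\le\log^AX$, $(a,q)=1$ and intervals $I\subset(X,2X]$ of length $|I|\ge X/\log^AX$,
$$
\sum_{\substack{n\in I\\ n\equiv a\pmod q}}\lambda(n)=(\alpha(\lambda)+o(1))\frac{|I|}{\phi(q)\log X}.
$$
\end{lemma}

\begin{proof}
Fix $p_1,\dots,p_{k-1}$, so that $t_k=41-t_1-\dots-t_{k-1}+O(1/\log X)$. By the Siegel--Walfisz theorem, the number of primes $p_k$ for which $n\in I$ and $n\equiv a\pmod q$ is
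$$
\frac{(1+o(1))\,|I|}{\phi(q)\,p_1\cdots p_{k-1}\,t_k\log Y}.
$$
The weight $\Lambda_k\1_{t_k>t_{k-1}}$ is the same for all of them, unless $(t_1,\dots,t_{k-1})$ is within $O(1/\log X)$ of one of finitely many hyperplanes. By Mertens' theorem, the measure with mass $1/p$ at $\log p/\log Y$ tends weakly to $dt/t$ on $[5,41]$. So the exceptional tuples are negligible, and the others give the stated integral.
\end{proof}

Four regular functions will measure the losses in the sieves. For $k=2,3$, let $\rho_k$ be the indicator function of products of $k$ distinct primes above $Y^{11}$. Let $\rho_3'$ be the indicator function of products $gp_2p_3$ with $Y^{11}<p_2<p_3<Y^{18}$. Finally, let $\sigma(n)=\mu^2(n)s^+(n)\binom{j(n)}3$.

\begin{lemma}\label{numbers}
We have $\alpha(\rho_2)<1.004$, $\alpha(\rho_3)<0.096$, $\alpha(\rho_3')<0.008$ and $\alpha(\sigma)<0.009$.
\end{lemma}

\begin{proof}
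First,
$$
\alpha(\rho_2)=\int_{11}^{41/2}\frac{41\,dt}{t(41-t)}=\log\frac{30}{11}<1.004.
$$
The region for $\rho_3$ is one sixth of the triangle $t_1,t_2,t_3\ge11$. This triangle has area $32$, and by concavity $\log(t_1t_2t_3)$ is smallest at its vertices. The region for $\rho_3'$ is the triangle $t_2<t_3<18$, $t_2+t_3>35$, which has area $1/4$ and on which $t_2>17$. So
$$
\alpha(\rho_3)\le\frac{41\cdot32}{6\cdot11\cdot11\cdot19}<0.096,\qquad \alpha(\rho_3')\le\frac{41}{4\cdot5\cdot17\cdot17}<0.008.
$$
Lastly, for $Y^{20}\le x\le X$ the number of $l\sim x$ with no prime factor up to $Y^5$ is at most $(1+o(1))x/\log Y^5$. This is the classical asymptotic formula for such integers, together with the bound $\omega\le1$ for Buchstab's function; see \cite[Chapter 1]{Ha07}. Take $x=X/(g_1g_2g_3)$ and sum over $g_1<g_2<g_3$. Since $\sum1/g=\log(6/5)+o(1)$ and $\log(6/5)<0.183$, Lemma \ref{density} gives
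$$
\alpha(\sigma)\le\frac{41}5\cdot\frac{0.183^3}6<0.009.\qedhere
$$
\end{proof}

We can now write down the minorant. For $n\sim X$, put
\begin{equation}\label{minorant}
\rho^-(n)=\mu^2(n)s^-(n)\Big(\cM(n)-4\binom{j(n)}3\Big),\qquad \cM(n)=\sum_{m\mid n,\ m<\sqrt n}\mu(m).
\end{equation}

\begin{lemma}\label{lower}
On $(X,2X]$ we have $\rho-2\rho_3-2\rho_3'-8\sigma\le\rho^-\le\rho$.
\end{lemma}

\begin{proof}
We may assume that $n$ is a product of $k$ distinct primes and that $s^-(n)=1$. Then $j=j(n)$ of these are gap primes and the others exceed $Y^{11}$, so
\begin{equation}\label{count}
5j+11(k-j)<41.
\end{equation}
If $k$ is even, the map $m\mapsto n/m$ preserves $\mu(m)$, so $2\cM(n)=\sum_{m\mid n}\mu(m)=0$. If $n$ has a prime factor $p>\sqrt n$, then $\cM(n)=\sum_{m\mid n/p}\mu(m)$. In both cases $\cM(n)=\rho(n)$, and the lemma follows.

So let $k\ge3$ be odd, and let all prime factors be below $\sqrt n$. As $Y^{20}<\sqrt n<Y^{21}$ and $s^-(n)=1$, they are all below $Y^{18}$. If $k=3$, then $j\le1$ and $\rho_3(n)+\rho_3'(n)=1$, while $\rho^-(n)=\cM(n)=1-3=-2$, as required.

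If $k\ge5$, then $j\ge3$ by \eqref{count}, and it is enough to show that $|\cM(n)|\le4\binom j3$. For $j\ge4$, \eqref{count} gives $k\le\min(j+1,8)$, and the trivial bound suffices:
$$
|\cM(n)|\le2^{k-1}\le\min(2^j,128)\le4\binom j3 .
$$
For $j=3$ we have $n=g_1g_2g_3pp'$. The divisors below $\sqrt n$ are the divisors of $g_1g_2g_3$, which contribute $0$, the primes $p$ and $p'$, and some of the six products $g_ip$, $g_ip'$. All other divisors exceed $Y^{21}$. Hence $-2\le\cM(n)\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sieves} (i)]
The function $\rho^-$ is regular. By Lemmas \ref{numbers} and \ref{lower},
$$
\alpha^-:=\alpha(\rho^-)>1-2(0.096+0.008)-8\cdot0.009=0.72.
$$
For squarefree $n$ we have
$$
\rho^-(n)=\sum_{\substack{n=ml\\ l>m}}\mu(m)s^-(m)\,s^-(l)-4\sum_{\substack{n=g_1g_2g_3l\\ g_1<g_2<g_3}}s^-(l),
$$
and for other $n\sim X$ the right side is $O(s^+(n))$. Both $m$ and $g_1g_2g_3$ are below $Y^{23}$. So Lemma \ref{sievelemma} and \eqref{sqfree} give $\sum_n\rho^-(n)v(n)\ll X/\log^2X$ for each $v$ in Lemma \ref{type} (iii). Detecting the residue class of $P$ by additive characters, and then applying Lemma \ref{density}, we obtain
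\begin{align*}
\sum_{n\in P}\tau(n)\rho(n)\ge\sum_{n\in P}\tau(n)\rho^-(n)&=\sum_{n\in P}\rho^-(n)+O\Big(\frac X{\log^2X}\Big)\\
&=(\alpha^-+o(1))\frac{q|P|}{\phi(q)\log X}.\qedhere
\end{align*}
\end{proof}

\section{Upper bound sieve}\label{SecUp}

For the majorant we stop the inclusion--exclusion over the gap primes after the second step. For $n\sim X$, put
\begin{equation}\label{majorant}
\rho^+(n)=\mu^2(n)s^+(n)\Big(1-j(n)+\binom{j(n)}2\Big).
\end{equation}
This function is regular, and we set $\alpha^+=\alpha(\rho^+)$.

\begin{lemma}\label{upper}
We have $\rho^+\ge\rho$ and $1\le\alpha^+<2.11$. If $v$ satisfies $(H^+)$ and $|v|\le\tau+1$, then $\sum_n\rho^+(n)v(n)\ll X/\log^2X$.
\end{lemma}

\begin{proof}
The last factor in \eqref{majorant} is $(j-1)(j-2)/2$. It equals $1$ for $j=0$, vanishes for $j=1,2$, and lies between $0$ and $\binom j3$ for $j\ge3$. Hence $\rho\le\rho^+\le\rho+\rho_2+\rho_3+\sigma$, and Lemma \ref{numbers} gives
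$$
1\le\alpha^+<1+1.004+0.096+0.009<2.11.
$$
For squarefree $n$ we have
$$
\rho^+(n)=s^+(n)-\sum_{n=gl}s^+(l)+\frac12\sum_{n=g'gl}s^+(l),
$$
and for other $n\sim X$ the right side is $O(s^+(n))$. Now use \eqref{sqfree}, and apply Lemma \ref{sievelemma} to the three terms with $(r,m)=(1,1)$, $(1,g)$ and $(g',g)$.
\end{proof}

\section{Upper bound Fourier transform}\label{SecFourier}

It remains to prove Theorem \ref{sieves} (ii). Put $\nu_0(n)=(\cL/\alpha^+)\rho^+(Wn-b)$. By Lemma \ref{type} (ii), Lemma \ref{upper} and \eqref{Wtrick}, we have $\|\widehat\nu-\widehat\nu_0\|_\infty=o(N)$. So we must show that, uniformly in $\theta$,
\begin{equation}\label{goal}
|\widehat\nu_0(\theta)-\widehat{\1}_N(\theta)|\le(1/w+o(1))N.
\end{equation}
This no longer involves $\N^c$. Let $Q=\log^AX$ for a large absolute constant $A$. We call $\theta$ \emph{major} if $\|\theta-a/q\|\le Q/N$ for some fraction $a/q$ with $q\le Q$, and \emph{minor} otherwise.

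\subsection{Minor arc case}
We use Vinogradov's estimates; see \cite[Chapter 13]{IK04}. If $|\xi-a/q|\le q^{-2}$, $(a,q)=1$ and $q,M\le X$, then
\begin{align*}
\sum_{m\le M}\min\Big(\frac Xm,\frac1{\|m\xi\|}\Big)&\ll\Big(\frac Xq+M+q\Big)\log X,\\
\Big|\sum_{m\sim M}\sum_{l\sim X/m}a_mb_le(\xi ml)\Big|^2&\ll\Big(\frac Xq+M+\frac XM+q\Big)\log X\sum_{m\sim M}|a_m|^2\sum_{l\le2X/M}|b_l|^2 .
\end{align*}
Suppose that $Q<q\le X/Q$. By Cauchy--Schwarz and the bound $\sum_{n\le x}d(n)^6\ll x(\log2x)^{O(1)}$, both sums in $(H^+)$ are then $\ll XQ^{-1/2}(\log X)^{O(1)}$ for the function $v(n)=e(n\xi)$ on $(X,2X]$. For large $A$, Lemma \ref{upper} therefore gives $\widehat{\rho^+}(\xi)\ll X/\log^2X$.

Now let $\theta$ be minor and $\xi=(\theta+k)/W$. Dirichlet's theorem gives a reduced fraction with $q\le X/Q$ and $|\xi-a/q|\le Q/(qX)$. Then $\|\theta-Wa/q\|\le Q/N$, which forces $q>Q$. So $\widehat\nu_0(\theta)=o(N)$ by \eqref{Wtrick}. Also $\widehat{\1}_N(\theta)\ll1/\|\theta\|\le N/Q$, and \eqref{goal} follows.

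\subsection{Major arc case}
Let $\theta=a/q+\beta$ with $q\le Q$ and $|\beta|\le Q/N$. Cut $(N,2N]$ into intervals $I$ of length $\asymp N/Q^2$. Apply Lemma \ref{density} with modulus $Wq$, recalling that $\rho^+$ vanishes on integers with a prime factor up to $Y^5$. For every residue $r$, this gives
$$
\sum_{\substack{n\in I\\ n\equiv r\pmod q}}\nu_0(n)=(1+o(1))\,\chi(r)\frac{|I|}q,
$$
where
$$
\chi(r)=\prod_{\substack{p\mid q\\ p>w}}\frac p{p-1}\1_{p\nmid Wr-b}=\prod_{\substack{p\mid q\\ p>w}}\Big(1-\frac1{p-1}\sum_{h=1}^{p-1}e\Big(\frac{h(Wr-b)}p\Big)\Big).
$$
When the last product is multiplied out, the frequencies are distinct by the Chinese remainder theorem. So $\chi$ has mean $1$, and every Fourier coefficient of $\chi-1$ on $\Z/q\Z$ has modulus at most $1/w$. Hence
$$
\sum_{n\in I}\nu_0(n)\ll|I|\qquad\text{and}\qquad\Big|\sum_{n\in I}(\nu_0(n)-1)e(an/q)\Big|\le(1/w+o(1))|I|.
$$
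The factor $e(n\beta)$ varies by $O(1/Q)$ on each $I$, so summing over $I$ gives \eqref{goal}. This completes the proof of Theorem \ref{sieves}, and with it that of Theorem \ref{main}. \qed

\end{document}
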